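\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Axisymmetric Euler flows with Leray's scaling]{A maximum principle along trajectories and axisymmetric Euler flows with Leray's scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incompressible Euler equations in $\R^3$ have no nontrivial smooth axisymmetric blow-up profile with Leray's exponent $1/2$ and sublinear growth, whether self-similar or discretely self-similar. This settles, for smooth profiles, the borderline case left open by the axisymmetric theorem of Constantin, Ignatova and Vicol. A maximum principle based on the expansion of volume shows that a nontrivial profile forces the period map of its meridian flow to have non-isolated fixed points. We then show that these continue along a curve which cannot end, although it is confined to a bounded set.
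\end{abstract}

\maketitle

\section{Introduction}

A vector field whose divergence has a positive lower bound expands volume exponentially, so its flow cannot be confined to a region with too little room. Al\'\i as, Caminha and do Nascimento turned this observation into a maximum principle on complete manifolds (Theorem 2.1 in \cite{ACN}) and applied it to submanifold geometry. Here we apply their idea to the incompressible Euler equations. A solution of the form
\begin{equation}\label{eq:ansatz}
u(x,t)=(-t)^{\gamma-1}U(y,\tau),\qquad y=\frac{x}{(-t)^{\gamma}},\quad \tau=-\log(-t),
\end{equation}
is \emph{self-similar} if the profile $U$ does not depend on $\tau$, and \emph{discretely self-similar} if $U$ is periodic in $\tau$. In the variables $(y,\tau)$ the particles follow the field $\gamma y+U$, whose divergence is $3\gamma$.

Leray's exponent $\gamma=1/2$ is the one whose scaling preserves circulation. For the Navier--Stokes equations, self-similar blow-up was excluded in \cite{NRS,Tsai} by arguments that rely on viscosity. For the Euler equations, collapse at this rate was suggested by the computations of Kerr \cite{Kerr} and Pelz \cite{Pelz}, and the exponent is again prominent in the recent work \cite{GDA}. The classical nonexistence theorems \cite{Chae,CS,CT} assume decay at infinity. For instance, Chae and Shvydkoy \cite{CS} exclude self-similar profiles in $L^3$, and observe that the expected decay $|y|^{-1}$ just escapes their result. The closest work to ours is that of Constantin, Ignatova and Vicol \cite{CIV} (see also Section 6 of \cite{CIV2}). Following particle trajectories, they proved that a nontrivial $C^2$ axisymmetric self-similar profile has $\gamma\geq1/2$, and that $\gamma=1/2$ if the swirl is nonzero at a stagnation point of the meridian flow. To our knowledge, it has remained open whether $\gamma=1/2$ can occur.

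We show that, for $C^\infty$ axisymmetric profiles, it cannot. If $\gamma=1/2$, $U$ is periodic in $\tau$ and $U=o(|y|)$ at infinity, then $U$ is constant in space (see Theorem \ref{thm:main}, whose hypothesis at infinity is weaker and sharp). Hence nontrivial profiles of this kind have $\gamma>1/2$ (Corollary \ref{cor:gap}), and an isolated axisymmetric singularity on the axis is never invariant under a parabolic dilation (Corollary \ref{cor:local}). Both the symmetry and the infinite differentiability are used in the proof, and we make no claim without them.

In Section \ref{sec:mp} we give a time-dependent form of the principle of \cite{ACN}. It implies that every regular level curve of the swirl is a line carrying one fixed point of the period map, and that the flow is irrotational where the swirl is locally constant. In Section \ref{sec:cont} we prove that non-isolated fixed points are stable and continue into irrotational regions (Theorem \ref{thm:cont}). The main step is an estimate of analytic type along invariant curves, up to and across the fixed points. It is in the spirit of the known analyticity of trajectories and streamlines of ideal fluids \cite{Serfati,CE}, and uses weighted norms like those of Morrey and Nirenberg \cite{MN}. In Section \ref{sec:main} we deduce that a nontrivial profile would produce a compact one-dimensional manifold with exactly one boundary point.

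\section{The maximum principle along trajectories}\label{sec:mp}

The following statement is proved by the argument of \cite{ACN}, with a fixed ball in place of a bound on volume growth.

\begin{theorem}\label{thm:mp}
Let $X(\cdot,t)$, $t\geq0$, be a smooth vector field on $\R^n$, and let $B$ be an open set whose trajectories stay in a fixed ball for all $t\geq0$. Let $g\geq0$ be a smooth function which, along these trajectories, is uniformly bounded and satisfies
$$\partial_tg+\dv(gX)\geq ag$$
for a constant $a>0$. Then $g(\cdot,0)=0$ on $B$.
\end{theorem}

\begin{proof}
Let $B'\subset\subset B$ be a ball, $B'_t$ its image under the flow, and $I(t)=\int_{B'_t}g(\cdot,t)$. Liouville's formula gives $I'\geq aI$, so $I(t)\geq e^{at}I(0)$. As $I$ is bounded, $I(0)=0$.
\end{proof}

Fix $\gamma>0$ and put $V=\gamma y+U$. By a \emph{profile} we mean a $C^\infty$ axisymmetric field $U$ on $\R^3\times\R$, of some period $T>0$ in $\tau$, such that \eqref{eq:ansatz} solves the incompressible Euler equations and, for some $C,R>0$,
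\begin{equation}\label{eq:conf}
|U|\leq C(1+|y|)\ \text{ everywhere},\qquad \langle V,y\rangle>0\ \text{ for }|y|\geq R.
\end{equation}
Condition \eqref{eq:conf} holds if $U=o(|y|)$ uniformly in $\tau$. It makes the flow of $V$ complete, and it forces each backward trajectory to enter the ball $|y|<R$ and remain there.

In cylindrical coordinates $(r,\theta,z)$, set
$$\Gamma=rU^\theta,\qquad \omega=\partial_zU^r-\partial_rU^z,\qquad \zeta=\omega/r.$$
We call $\Gamma$ the \emph{swirl}. Both $\Gamma$ and $\zeta$ are smooth on $\R^3\times\R$, and $\Gamma$ vanishes on the axis. Let $W=V^re_r+V^ze_z$. We regard $W$ either as a field on $\R^3$, where $\dv W=3\gamma$ and $\curl W=\omega e_\theta$, or as a field on a plane $\Pi$ through the axis. This plane has coordinates $(r,z)\in\R^2$, and $\Pi^+=\{r>0\}$. With $D_\tau=\partial_\tau+W\cdot\nabla$, the usual axisymmetric equations become
\begin{equation}\label{eq:axi}
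D_\tau\Gamma=(2\gamma-1)\Gamma,\qquad D_\tau\zeta+(1+\gamma)\zeta=r^{-4}\partial_z(\Gamma^2).
\end{equation}

\emph{From now on $\gamma=1/2$, except in Corollary \ref{cor:gap}.} Put $k=3/2$ and $\kappa=e^{-kT}<1$. Let $\phi_\tau$ be the flow of $W$ on $\Pi$ from time $0$ to time $\tau$, and let $F=\phi_{-T}$ be the backward period map. Functions written without a time variable are taken at $\tau=0$. On $\Pi^+$ we have
\begin{equation}\label{eq:F}
\Gamma\circ F=\Gamma,\qquad F^*\mu=\kappa\mu,\quad\text{where }\mu=r\,dr\wedge dz.
\end{equation}
Every $F$-orbit eventually stays in $\mathbb D=\{r^2+z^2<R^2\}$.

\begin{corollary}\label{cor:irrot}
If $\nabla\Gamma(\cdot,\tau_0)=0$ on an open subset of $\Pi^+$, then $\omega(\cdot,\tau_0)=0$ there.
\end{corollary}

\begin{proof}
The gradient of $\Gamma$ vanishes along the trajectories through this set. Let $X=-V(\cdot,\tau_0-t)$ and $g=\zeta^2(\cdot,\tau_0-t)$. Along those trajectories, \eqref{eq:axi} gives $\partial_tg+\dv(gX)=2kg-kg=kg$. By \eqref{eq:conf}, Theorem \ref{thm:mp} applies to each bounded part of the corresponding solid of revolution.
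\end{proof}

A \emph{regular line} is a component of a level set of $\Gamma|_{\Pi^+}$ at a nonzero regular value. By Sard's theorem, $\nabla\Gamma=0$ on every open subset of $\Pi^+$ that meets no regular line.

\begin{corollary}\label{cor:lines}
Every regular line $\ell$ is a properly embedded copy of $\R$ in $\Pi$, and $F(\ell)=\ell$. It contains exactly one fixed point of $F$, and the $F$-orbits of all its points converge to it.
\end{corollary}

\begin{proof}
The level set is a closed submanifold of $\Pi$, so finitely many of its components meet $\overline{\mathbb D}$. The map $F$ permutes the components, and $F^n(\ell)$ meets $\mathbb D$ for all large $n$. Hence $F^m(\ell)=\ell$ for some $m\geq1$. If $\ell$ were compact, the solid of revolution of the region it bounds would contradict Theorem \ref{thm:mp}, with $X=V$ and $g=1$. Thus $\ell$ is a proper line.

The ends of finitely many disjoint proper lines in a plane are cyclically ordered, and an orientation preserving homeomorphism that permutes the lines respects this order. Apply this to the axis and the iterates of $\ell$. Since $F$ fixes the ends of the axis, it fixes all the ends. So $F$ maps $\ell$ to itself, preserving its orientation.

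Write $\mu=d\Gamma\wedge\sigma$ along $\ell$. By \eqref{eq:F}, $F$ multiplies the length element $\sigma|_\ell$ by $\kappa$. Orbits are bounded, hence relatively compact in $\ell$, and the contraction principle finishes the proof.
\end{proof}

Shifting $\tau$, we obtain the same conclusions at any other time.

\section{Continuation results for curves of fixed points}\label{sec:cont}

In this section $q\in\Pi^+$ is a non-isolated fixed point of $F$. The letters $C$ and $c$ denote large and small positive constants. They may depend on $U$ and $q$ and change from line to line, but they never depend on the parameters $\xi$, $M$, $m$ introduced below.

The differential $DF(q)$ has the eigenvalue $1$ and, by \eqref{eq:F}, determinant $\kappa$. Take affine coordinates $(\alpha,\beta)$ centered at $q$ in which $DF(q)=\operatorname{diag}(1,\kappa)$, and write $F=(F_1,F_2)$. Near $q$, the equation $F_2(\alpha,\beta)=\beta$ defines a smooth curve $q_\alpha=(\alpha,\eta(\alpha))$, with $\eta'(0)=0$. The fixed points near $q$ are the points $q_\alpha$ at which
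$$f(\alpha)=F_1(q_\alpha)-\alpha$$
vanishes. Reversing $\alpha$ if necessary, we assume that
\begin{equation}\label{eq:left}
\text{negative zeros of $f$ accumulate at $0$.}
\end{equation}
In particular, $f$ vanishes to infinite order at $0$. Our first lemma says that $f$ is close to an analytic function whenever $W$ is.

\begin{lemma}\label{lem:comp}
There is $\varepsilon_0>0$ with the following property. Let $|\alpha_0|\leq c$ and $0<\rho\leq c$. For $-T\leq\tau\leq0$, let $\hat W(\cdot,\tau)$ be a holomorphic field on the ball of $\mathbb C^2$ with center $\phi_\tau(q_{\alpha_0})$ and radius $\rho$, continuous in $\tau$. Suppose it differs by at most $\varepsilon_0\rho$ from the first order Taylor polynomial of $W(\cdot,\tau)$ at the center. Then there is a holomorphic function $\hat f$ on $\{|\alpha-\alpha_0|<c\rho\}$ such that $|\hat f|\leq1$ and, for real $\alpha$,
$$|f(\alpha)-\hat f(\alpha)|\leq Ce(\alpha),\qquad e(\alpha)=\max_{-T\leq\tau\leq0}|W-\hat W|(\phi_\tau(q_\alpha),\tau).$$
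\end{lemma}

\begin{proof}
Write the trajectories of $\hat W$ as $\phi_\tau(q_{\alpha_0})+\rho v$. By Cauchy's estimates, on $|v|\leq1/2$ the equation for $v$ is $O(\varepsilon_0)$-close in $C^1$ to the linearized equation of $W$. So, on a fixed bidisc $|v_1|,|v_2|\leq c_1$, the backward period map of $\hat W$ is holomorphic and
$$\hat F(q_{\alpha_0}+\rho v)=F(q_{\alpha_0})+\rho\big(DF(q_{\alpha_0})v+O(\varepsilon_0)\big),$$
the error being measured in $C^1$. Now $DF(q_{\alpha_0})$ is close to $\operatorname{diag}(1,\kappa)$ and $F_2(q_{\alpha_0})=\eta(\alpha_0)$. Hence $\beta\mapsto\hat F_2(\alpha,\beta)$ is a uniform contraction of the disc $|v_2|\leq c_1$. Its fixed point $\hat\eta(\alpha)$ is holomorphic, and we put $\hat f=\hat F_1(\alpha,\hat\eta(\alpha))-\alpha$. For real $\alpha$, Gronwall's inequality gives $|\hat F(q_\alpha)-F(q_\alpha)|\leq Ce(\alpha)$. It follows that $|\hat\eta-\eta|\leq Ce$, and then that $|\hat f-f|\leq Ce$.
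\end{proof}

Next we build coordinates around the periodic orbit of $q$. The vector $b(\tau)=D\phi_\tau(q)\partial_\alpha$ is $T$-periodic. For $h\in\R$, let $\phi^h_\tau$ be the flow of $W-hb$, and let $F^h=\phi^h_{-T}$. Variation of constants gives $\partial_hF^h(q)=T\partial_\alpha$ at $h=0$. By the implicit function theorem, for each small $a$ there is a unique small $h(a)$ such that $F^{h(a)}$ has a fixed point near $q$ with first coordinate $a$. Both depend smoothly on $a$. Moreover $h'(0)=0$, and $h$ has the same zeros as $f$. Denote by $e^{-\lambda(a)T}$ the smaller eigenvalue at this fixed point, so that $\lambda(0)=k$.

The strong stable manifold of such a fixed point has a parametrization that linearizes the map on it and is smooth jointly with parameters (see \cite{CFL}). That is, there is a smooth map $K(a,s)$ such that $K(a,0)$ is the fixed point, $\partial_sK(0,0)=\partial_\beta$, and
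$$F^{h(a)}(K(a,s))=K(a,e^{-\lambda(a)T}s).$$
Then $Z(a,s,\tau)=\phi_\tau^{h(a)}(K(a,e^{-\lambda(a)\tau}s))$ defines a smooth map, $T$-periodic in $\tau$, with
\begin{equation}\label{eq:Z}
\mathcal TZ=W(Z,\tau)-h(a)b(\tau),\qquad \mathcal T=\partial_\tau+\lambda(a)s\,\partial_s.
\end{equation}
For small $\delta$ we have $\lambda\geq1$ on $[-\delta,\delta]$, and each $Z(\cdot,\tau)$ embeds $Q=[-\delta,\delta]^2$ in $\Pi^+$. We call the images of $Q^-=Q\cap\{a\leq0\}$ and $Q^+=Q\cap\{a\geq0\}$ the \emph{left} and \emph{right sides}. The flow of $W$ locally preserves the curve $\{a=0\}$, and hence the two sides. We write $Z=(r,z)$ and $J=r_az_s-r_sz_a$.

\begin{lemma}\label{lem:left}
If $\delta$ is small, then on $Q^-$ the function $\Gamma_0=\Gamma\circ Z$ does not depend on $s$, and
\begin{equation}\label{eq:zeta}
(\mathcal T+k)(\zeta\circ Z)=-\partial_a(\Gamma_0^2)\,\frac{r_s}{Jr^4}.
\end{equation}
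\end{lemma}

\begin{proof}
By \eqref{eq:left} we may take $h(-\delta)=0$. Fix $\tau$, and write the period map based at $\tau$ in the coordinates $(a,s)$. It is $C^1$-close to $\operatorname{diag}(1,\kappa)$, so its first component is strictly increasing in $a$. It contracts each segment $\{a=\text{const}\}$ with $h(a)=0$ towards $(a,0)$, so $\Gamma$ is constant on such a segment. These facts also show that it maps $Q^-$ into itself.

Suppose a point of $Q^-$ lies on a regular line. By Corollary \ref{cor:lines}, its orbit converges to some $(a_0,0)$ with $h(a_0)=0$. Near that point the regular line coincides with $\{a=a_0\}$. So the orbit eventually lies in this segment and, by the monotonicity in $a$, it started there. Thus the open set $\{a<0,\ h(a)\neq0\}$ meets no regular line. On it $\nabla\Gamma=0$ and, by Corollary \ref{cor:irrot}, $\zeta=0$.

Hence $\partial_s\Gamma_0=0$ on all of $Q^-$. Where $h\neq0$, both sides of \eqref{eq:zeta} vanish. Where $h=0$, the operator $\mathcal T$ represents $D_\tau$, and \eqref{eq:zeta} is \eqref{eq:axi}.
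\end{proof}

The main estimate turns smallness of the vorticity on the right side into smallness of $f$.

\begin{lemma}\label{lem:main}
Suppose that $\omega\circ Z$ vanishes to infinite order on $\{a=0\}$, and fix $C_0>0$. There are $C,c>0$ such that, if $0<\xi\leq1$ and an integer $M\geq2$ satisfy
\begin{equation}\label{eq:hyp}
|\omega\circ Z|\leq C_0\,a^3\min(1,a/\xi)^M\quad\text{on }Q^+\times\R,
\end{equation}
then $|f(\alpha)|\leq(C\alpha/\xi)^M$ for $0\leq\alpha\leq c\xi$.
\end{lemma}

\begin{proof}
\emph{Step 1: removing the vorticity of the right side.} Let $\chi(a,s)$ be a smooth cutoff supported in the interior of $Q$ and equal to $1$ near the origin. Let $\omega^+$ equal $\chi\omega$ on the right side and $0$ elsewhere. Let $W_2$ be the Biot--Savart field of $\omega^+e_\theta$ in $\R^3$, and put $W_1=W-W_2$. Both fields are smooth, axisymmetric, without swirl, and independent of $\xi$ and $M$.

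If $y$ is on the left side and $y'\in\R^3$, then \eqref{eq:hyp} gives
\begin{equation}\label{eq:omplus}
|\omega^+(y',\tau)|\leq C^j\xi^{3-j}|y-y'|^j,\qquad 3\leq j\leq M+3.
\end{equation}
The $j$-th derivatives of the Biot--Savart kernel are at most $C^{j+1}j!\,|y-y'|^{-2-j}$. Therefore, on the left side,
\begin{equation}\label{eq:W2}
|D^jW_2|\leq C^jj!\,\xi^{3-j},\qquad 3\leq j\leq M+3.
\end{equation}

\emph{Step 2: a closed system.} On $Q^+$, replace $Z$ by $2Z(0,s,\tau)-Z(-a,s,\tau)$. After decreasing $\delta$, the new $Z(\cdot,\tau)$ is still an embedding of $Q$, with image in the region where $\chi=1$. Each $\partial_s^mZ$ is of class $C^{1,1}$. Let $\zeta_0$ equal $\zeta\circ Z$ on $Q^-$ and $0$ on $Q^+$, and put
$$w=W_1\circ Z,\qquad \Xi=(s,Z,Z_a,Z_s,\zeta_0),\qquad Y=(\Xi,w,Dw),$$
where $Dw=(w_a,w_s)$. On the image of $Q$,
\begin{equation}\label{eq:divcurl}
\partial_rW_1^r+\partial_zW_1^z=k-W_1^r/r,\qquad \partial_zW_1^r-\partial_rW_1^z=r\zeta_0.
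\end{equation}
In the coordinates $(a,s)$ this is a uniformly elliptic first order system
\begin{equation}\label{eq:E}
A(\Xi)Dw=B(\Xi,w)\quad\text{on }Q,
\end{equation}
where $A$ and $B$ are rational, with denominators bounded away from zero. On $Q^-$, equation \eqref{eq:Z} and its derivatives read
\begin{align*}
\mathcal TZ&=w+W_2(Z,\tau)-hb,\\
\mathcal TZ_a&=w_a+DW_2(Z,\tau)Z_a-h'b-\lambda'sZ_s,\\
\mathcal TZ_s&=w_s+DW_2(Z,\tau)Z_s-\lambda Z_s.
\end{align*}
Together with $\mathcal Ts=\lambda s$ and \eqref{eq:zeta}, they form a system
\begin{equation}\label{eq:T}
\mathcal T\Xi=G(a,\tau,Y)\quad\text{on }Q^-.
\end{equation}
For $1\leq l\leq M$, evaluate the $l$-th derivative of $G$ with respect to $Y$ along the solution. By \eqref{eq:W2}, its Lipschitz norm in $(a,s)$ is at most $C_1^l\,l!\,\xi^{1-l}$, with $C_1$ independent of $\xi$, $M$ and $l$. The same holds on $Q$ for $A(\Xi)Dw-B(\Xi,w)$.

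\emph{Step 3: derivatives in $s$.} For $0<d\leq\delta/2$ let $Q_d=[-\delta+d,\delta-d]^2$, and let $[\,\cdot\,]_d$ be the H\"older seminorm of exponent $1/2$ on $Q_d$. Define
\begin{gather*}
\|g\|_{d,\epsilon}=\sup_\tau\Big(\sup_{Q_d}|g|+\epsilon^{1/2}[g]_d\Big),\\
|g|_m=\sup_{0<d\leq\delta/2}\frac{d^m}{m!}\|\partial_s^mg\|_{d,\,d/(m+1)}.
\end{gather*}
The numbers $Y_m=|\Xi|_m+|w|_m+|Dw|_m$ are finite and independent of $\xi$ and $M$. Let $2\leq m\leq M$, and apply $\partial_s^m$ to \eqref{eq:E} and \eqref{eq:T}. The norm $\|\cdot\|_{d,\epsilon}$ is submultiplicative and increases with $\epsilon$. So, by Fa\`a di Bruno's formula, the terms without a factor $\partial_s^mY$ have weighted norm at most
$$S_m=\sum_{l=2}^mC_1^l\xi^{1-l}\sum_{\substack{j_1+\dots+j_l=m\\ j_i\geq1}}Y_{j_1}\cdots Y_{j_l}.$$

Since $\partial_s^m\mathcal T=(\mathcal T+m\lambda)\partial_s^m$ and $\partial_s^m\Xi$ is bounded, on $Q^-$ we have
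$$\partial_s^m\Xi(a,s,\tau)=\int_0^\infty e^{-m\lambda t}\,(\partial_s^m\mathcal T\Xi)(a,e^{-\lambda t}s,\tau-t)\,dt.$$
The maps $(a,s)\mapsto(a,e^{-\lambda t}s)$ send $Q_d\cap Q^-$ into itself and are uniformly Lipschitz. The factor $e^{-m\lambda t}$ has Lipschitz norm at most $C(1+mt)e^{-mt}$. The extension of $\Xi$ to $Q^+$ increases the norms by at most a fixed factor. Hence
\begin{equation}\label{eq:est1}
|\Xi|_m\leq\frac Cm(Y_m+S_m).
\end{equation}
Directly from the definition, $|w|_m\leq CY_{m-1}$.

For $Dw$ we use the interior Schauder estimate for elliptic systems \cite{DN}. Applied on discs of radius $\epsilon\leq d/2$, it reads
$$\|Dg\|_{d,\epsilon}\leq C\Big(\|A(\Xi)Dg\|_{d-\epsilon,\epsilon}+\epsilon^{-1}\sup_{Q_{d-\epsilon}\times\R}|g|\Big).$$
Take $g=\partial_s^mw=\partial_s^{m-1}w_s$ and $\epsilon=d/(m+1)$. With $d'=d-\epsilon$ we have $(d/d')^m\leq e$ and $\epsilon=d'/m\leq2d'/(m+1)$. Therefore
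\begin{equation}\label{eq:est2}
|Dw|_m\leq C\big(|\Xi|_m+|w|_m+S_m+Y_{m-1}\big).
\end{equation}
Combining \eqref{eq:est1} and \eqref{eq:est2}, we get $Y_m\leq CY_m/m+C(Y_{m-1}+S_m)$. So there is a fixed $m_0\geq2$ such that
$$Y_m\leq C(Y_{m-1}+S_m)\qquad\text{for }m_0<m\leq M.$$

For $0<\varepsilon<1$ put $\sigma_n=\xi^{-1}\sum_{m=1}^nY_m(\varepsilon\xi)^m$. Then $\sigma_{m_0}\leq C_2\varepsilon$ for a fixed $C_2$, and for $m_0\leq n<M$,
$$\sigma_{n+1}\leq C_2\varepsilon+C\varepsilon\sigma_n+C\sum_{l\geq2}(C_1\sigma_n)^l.$$
If $\varepsilon$ is fixed small enough, induction gives $\sigma_n\leq2C_2\varepsilon$ for all $n\leq M$. Thus
\begin{equation}\label{eq:Ym}
Y_m\leq C^m\xi^{1-m},\qquad 1\leq m\leq M.
\end{equation}

\emph{Step 4: Taylor expansion of $W$.} We claim that on $Z(Q_{\delta/2}\cap Q^+,\tau)$,
\begin{equation}\label{eq:W1}
|D^jW_1|\leq C^jj!\,\xi^{1-j},\qquad 1\leq j\leq M.
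\end{equation}
There \eqref{eq:divcurl} holds with $\zeta_0=0$, and every curve is noncharacteristic for this system. So the $M$-jet of $W_1$ at $Z(a,s,\tau)$ is determined by the $M$-jets at $s$ of the curve $Z(a,\cdot,\tau)$ and of the data $w(a,\cdot,\tau)$. We may therefore replace curve and data by their Taylor polynomials of degree $M$. Center the parameter, the space variable and the unknown at their values at this point, and dilate all three by $1/\xi$. The system then has uniformly analytic coefficients. By \eqref{eq:Ym}, both polynomials are uniformly bounded on a fixed complex disc, and the speed of the curve at the point is bounded below. The Cauchy--Kovalevskaya theorem gives a uniformly bounded holomorphic solution on a fixed ball. Cauchy's estimates now yield \eqref{eq:W1}.

Let $\hat W(\cdot,\tau)$ be the Taylor polynomial of degree $M-1$ of $W(\cdot,\tau)$ at $\phi_\tau(q)$. For small $\alpha\geq0$, the segment from $\phi_\tau(q)$ to $\phi_\tau(q_\alpha)$ has length $\rho\leq C\alpha$. It lies on the right side, because its direction is close to $b(\tau)$. By \eqref{eq:W1}, the Taylor remainder of $W_1$ at its endpoint is at most $C^M\xi^{1-M}\rho^M$.

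The remainder of $W_2$ obeys the same bound. To see this, use \eqref{eq:omplus} with $y=\phi_\tau(q)$ and $j=M+2$. Where $|y'-y|\geq2\rho$, the Taylor remainder of the kernel is at most $C^M\rho^M|y'-y|^{-2-M}$. Where $|y'-y|<2\rho$, we integrate the kernel and its Taylor terms separately, and obtain at most $C^M\xi^{1-M}\rho^{M+3}$.

By \eqref{eq:W2} and \eqref{eq:W1}, the part of $\hat W$ of degree $j\geq1$ has norm at most $C^j\xi^{1-j}$. So Lemma \ref{lem:comp} applies with $\alpha_0=0$ and radius $c\xi$, and gives $|f-\hat f|\leq(C\alpha/\xi)^M$ for $0\leq\alpha<c\xi$. Since $f$ vanishes to infinite order at $0$, the function $\hat f$ has a zero of order at least $M$. Schwarz's lemma gives $|\hat f(\alpha)|\leq(C\alpha/\xi)^M$, and the lemma follows.
\end{proof}

Recall that $q$ is \emph{stable} if each of its neighborhoods contains the forward $F$-orbits of all points sufficiently close to $q$.

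\begin{theorem}\label{thm:cont}
Let $q\in\Pi^+$ be a non-isolated fixed point of $F$, with coordinates chosen so that \eqref{eq:left} holds.
\begin{enumerate}[$(a)$]
\item If $\nabla\Gamma=0$ on the right side near $q$, then $q_\alpha$ is a fixed point for all small $\alpha\geq0$.
\item In any case, $q$ is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The swirl is transported by the flow. So, by Corollary \ref{cor:irrot}, $\omega\circ Z=0$ on $Q^+\times\R$ if $\delta$ is small. Apply Lemma \ref{lem:main} with $\xi=1$, and let $M\to\infty$.

\smallskip
(b) There is a locally invariant $C^2$ center manifold $\beta=\psi(\alpha)$, with $\psi(0)=\psi'(0)=0$, and $q$ is stable if it is stable for the restriction of $F$ to this curve (Section 2.8 of \cite{Carr}). Write the restriction as $\alpha\mapsto\alpha+f_c(\alpha)$. Invariance gives $F_2(\alpha,\psi(\alpha))-\psi(\alpha)=o(1)f_c(\alpha)$ as $\alpha\to0$, and hence
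\begin{equation}\label{eq:ffc}
\psi-\eta=o(1)f_c,\qquad f=(1+o(1))f_c.
\end{equation}
If $f_c(\alpha)\leq0$ for arbitrarily small $\alpha>0$, then \eqref{eq:left} provides arbitrarily small invariant intervals around $0$, and $q$ is stable. So assume that $f_c>0$ for all small $\alpha>0$, and put
$$H(\xi)=\sup_{0<\alpha\leq\xi}\frac{f_c(\alpha)}{\alpha}.$$
For small $\xi$ we have $0<H(\xi)\leq\xi$. We shall reach a contradiction in three steps.

\emph{Step 1: slow escape makes the vorticity small.} Let $v_2=\beta-\psi(\alpha)$. Let $v_1$ be $\alpha$ minus the function of $v_2$ that describes the curve $\{a=0\}$ at time $0$. In these $C^2$ coordinates both axes are invariant, and
$$F(v)=\big(v_1+f_c(v_1)+O(v_1v_2),\ v_2\,E(v)\big),$$
with $E\in C^1$ and $E(0)=\kappa$. Work in a small fixed box in $\{v_1\geq0\}$, and put $\nu=v_1e^{C_3|v_2|}$. If $C_3$ is large, then
$$\nu(F(v))\leq e^{H(\xi)}\nu(v)\qquad\text{whenever }\nu(v)\leq\xi.$$
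So a point with $0<\nu\leq\xi$ stays in the box for at least $n=\lfloor H(\xi)^{-1}\log(\xi/\nu)\rfloor$ iterations.

On the positive $v_1$-axis, backward $F$-orbits converge to $q$, so $\Gamma=\Gamma(q)$ there. Hence $\Gamma-\Gamma(q)=v_2\Lambda$ on the box, with $\Lambda\in C^1$. By \eqref{eq:F},
$$\Gamma(v)-\Gamma(q)=v_2\,\Lambda(F^n(v))\prod_{j=0}^{n-1}E(F^j(v)).$$
On the box, $E$ is close to $\kappa$ and $\|DF\|$ is close to $1$. Differentiating, we get $|\nabla\Gamma(v)|\leq C\kappa_1^n$ for a fixed $\kappa_1\in(\kappa,1)$. Integrating \eqref{eq:axi} over one period gives
$$|\zeta(v)|\leq\kappa|\zeta(F(v))|+C|\nabla\Gamma(v)|.$$
Iterating $n$ times yields $|\zeta(v)|\leq C\kappa_1^n$. Using \eqref{eq:axi} once more, we find
\begin{equation}\label{eq:flat}
|\omega(\phi_\tau(v),\tau)|\leq C\big(\nu(v)/\xi\big)^{c/H(\xi)}\qquad(\nu(v)\leq\xi,\ -T\leq\tau\leq0).
\end{equation}

\emph{Step 2: $f$ is small on $[0,c\xi]$.} Since $H(\xi)\to0$, \eqref{eq:flat} shows that $\omega\circ Z$ vanishes to infinite order on $\{a=0\}$ if $\delta$ is small. In particular $|\omega\circ Z|\leq Ca^6$. Moreover, $\nu(v)\leq Ca$ when $\phi_\tau(v)=Z(a,s,\tau)$. The geometric mean of the two bounds for $\omega$ gives \eqref{eq:hyp}, with $c\xi$ in place of $\xi$ and $M=\lfloor c/H(\xi)\rfloor$. By Lemma \ref{lem:main},
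\begin{equation}\label{eq:crude}
|f(\alpha)|\leq C\,\frac{\alpha}{\xi}\,e^{-c/H(\xi)}\qquad\text{for }0\leq\alpha\leq c_2\xi,
\end{equation}
with a fixed $c_2\in(0,1/2)$.

\emph{Step 3: the smallness reaches almost to $\xi$.} Put $L=L(\xi)=\log(1/H(\xi))$ and $d=\xi/\sqrt L$, and let $c_2\xi\leq\alpha_0\leq\xi-d$. By \eqref{eq:ffc}, $q_{\alpha_0}$ is within $CH(\xi)\xi=o(d)$ of the point $v=(\alpha_0,0)$. Hence $0<\nu\leq\xi-d/2$ on the disc of radius $cd$ about $q_{\alpha_0}$. By \eqref{eq:flat}, on the ball of $\R^3$ with center $\phi_\tau(q_{\alpha_0})$ and radius $cd$ we have
$$|\omega|\leq\varepsilon_1:=C\exp\big(-c\,e^L/\sqrt L\big).$$

Let $\hat W$ be the harmonic field on this ball with the same boundary values as $W$. Since $\Delta W=-\curl(\omega e_\theta)$, Green's representation gives $|W-\hat W|\leq C\varepsilon_1$. The difference between $\hat W$ and the first order Taylor polynomial of $W$ at the center is harmonic and $O(d^2)$. By Poisson's formula it extends holomorphically, with a bound $O(d^2)$, to a complex ball of radius comparable to $d$. Lemma \ref{lem:comp}, applied to the components along $\Pi$, gives a holomorphic $\hat f$ on $\{|\alpha-\alpha_0|<2c_3d\}$ with $|\hat f|\leq1$, and with $|f-\hat f|\leq C\varepsilon_1$ at real points.

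By the two-constants theorem there is an absolute $\vartheta\in(0,1)$ with this property: if $|\hat f|\leq t$ on $(\alpha_0-2c_3d,\alpha_0]$, then $|\hat f|\leq t^\vartheta$ on $[\alpha_0,\alpha_0+c_3d]$. So, if $C\varepsilon_1\leq t\leq1$ and $|f|\leq t$ on $[0,\alpha_0]$, then $|f|\leq3t^\vartheta$ on $[0,\alpha_0+c_3d]$. Starting from \eqref{eq:crude}, at most $C\sqrt L$ such steps cover $[0,\xi-d]$. On this interval, for $\xi$ small,
$$|f|\leq C\exp\big(-c\,\vartheta^{C\sqrt L}e^L/\sqrt L\big)\leq\exp(-e^{L/2}).$$
Since $1/\xi\leq e^L$, this bound, \eqref{eq:crude} and \eqref{eq:ffc} give
$$L\big(\xi(1-L(\xi)^{-1/2})\big)\geq4L(\xi)\qquad\text{for all small }\xi.$$
Let $\xi_0$ be small and $\xi_{j+1}=\xi_j(1-L(\xi_j)^{-1/2})$. Then $L(\xi_j)\geq4^jL(\xi_0)$, so $\xi_j$ decreases to some $\xi_\infty>0$. But then $H(\xi_\infty)\leq\lim_jH(\xi_j)=0$, which is the desired contradiction.
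\end{proof}

\section{On the existence of axisymmetric self-similar singularities}\label{sec:main}

We now apply Theorem \ref{thm:cont} beyond the outermost regular lines of the swirl.

\begin{theorem}\label{thm:main}
Let $U$ be a $C^\infty$ axisymmetric field on $\R^3\times\R$, periodic or constant in $\tau$, such that \eqref{eq:ansatz} with $\gamma=1/2$ solves the incompressible Euler equations. If \eqref{eq:conf} holds, then $\curl U=0$ and
$$U=A_0(\tau)\,e_z+A_1(\tau)\,(y_1,y_2,-2y_3)$$
for some functions $A_0,A_1$. In particular, if $U=o(|y|)$ uniformly in $\tau$, then $U$ is constant in space.
\end{theorem}

\begin{proof}
If $\Gamma(\cdot,0)=0$, then $\Gamma=0$ at all times, and $\omega=0$ by Corollary \ref{cor:irrot}. So $U$ is harmonic with at most linear growth, hence affine in $y$. An affine axisymmetric field with zero curl and divergence has the stated form.

Suppose then that $\Gamma(\cdot,0)$ does not vanish identically. It vanishes on the axis, so regular lines exist. For a regular line $\ell$, let $\Omega(\ell)\subset\Pi^+$ be the component of $\Pi\setminus\ell$ that does not contain the axis, and let $\mathcal A(\ell)$ be the area of $\Omega(\ell)\cap\mathbb D$. By Sard's theorem, $\Omega(\ell)$ contains regular lines. For any such line $\ell'$ we have $\overline{\Omega(\ell')}\subset\Omega(\ell)$. Since $\ell$ meets $\mathbb D$, we also have $\mathcal A(\ell')<\mathcal A(\ell)$.

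Choose regular lines $\ell_j$ inductively, with $\ell_{j+1}\subset\Omega(\ell_j)$ and
$$\mathcal A(\ell_{j+1})\leq\inf\{\mathcal A(\ell):\ell\subset\Omega(\ell_j)\}+1/j.$$
The set $\Omega_\infty=\bigcap_j\Omega(\ell_j)=\bigcap_j\overline{\Omega(\ell_j)}$ is closed in $\Pi$ and contained in $\Pi^+$. It meets no regular line. Indeed, distinct regular lines are disjoint, so such a line $\ell$ would lie in $\Omega_\infty$. Any regular line $\ell'\subset\Omega(\ell)$ would then satisfy
$$\mathcal A(\ell')<\mathcal A(\ell)\leq\mathcal A(\ell_{j+1})\leq\mathcal A(\ell')+1/j$$
for all $j$, which is absurd. Consequently $\nabla\Gamma=0$ in the interior of $\Omega_\infty$.

Let $p_j\in\ell_j\cap\mathbb D$ be the fixed point given by Corollary \ref{cor:lines}. Passing to a subsequence, which does not change $\Omega_\infty$, we have $p_j\to p$. Note that $p\in\Omega_\infty$, whereas $p_j\notin\Omega_\infty$. Let $\mathcal N$ be the set of those non-isolated fixed points of $F$ that lie in $\Omega_\infty$. It is compact and contains $p$. We describe it near each of its points.

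Let $q\in\mathcal N\setminus\{p\}$. Some closed neighborhood of $q$ contains no $p_j$. By Theorem \ref{thm:cont}(b), the orbits starting in a small disc about $q$ stay in that neighborhood. Orbits on $\ell_j$ converge to $p_j$, so the disc meets no $\ell_j$. Being connected, it lies in $\Omega_\infty$, and $\nabla\Gamma=0$ on it. We apply Theorem \ref{thm:cont}(a), and then apply it again with $\alpha$ reversed. It follows that near $q$ the set $\mathcal N$ is an open arc through $q$.

Now take $q=p$. After passing to a further subsequence and orienting $\alpha$, we have $p_j=q_{\alpha_j}$, with all $\alpha_j$ negative and small. By Theorem \ref{thm:cont}(b), orbits starting on the right side close to $p$ stay near $p$, and hence on the right side. They cannot converge to any $p_j$. So a connected neighborhood of $p$ in the right side meets no $\ell_j$, and therefore lies in $\Omega_\infty$. By Theorem \ref{thm:cont}(a), $q_\alpha\in\mathcal N$ for all small $\alpha\geq0$.

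On the other hand, the set $\{\alpha\in(-c,0):q_\alpha\in\mathcal N\}$ is closed in $(-c,0)$, and it is open by our description of $\mathcal N\setminus\{p\}$. It omits the $\alpha_j$, so it is empty. Thus near $p$ the set $\mathcal N$ is an arc ending at $p$.

We have shown that $\mathcal N$ is a compact one-dimensional manifold with exactly one boundary point. No such manifold exists, so $\Gamma(\cdot,0)=0$.
\end{proof}

\begin{remark}
The strict inequality in \eqref{eq:conf} cannot be relaxed. For any nonzero $\Gamma\in C_c^\infty(0,\infty)$, the strained columnar vortex
$$U=-\frac r2\,e_r+\frac{\Gamma(r)}r\,e_\theta+z\,e_z$$
is smooth and divergence free, and solves \eqref{eq:axi} with $\gamma=1/2$ and $\zeta=0$. It has linear growth and nonzero vorticity, and $\langle V,y\rangle=\frac32z^2\geq0$. Here the curve of fixed points is $\{z=0\}$, and it runs off to infinity.
\end{remark}

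Two consequences follow. In the first, only the endpoint is new: for $\gamma<1/2$ the self-similar case is due to \cite{CIV}, and periodicity adds no difficulty.

\begin{corollary}\label{cor:gap}
Let $U$ be a $C^\infty$ axisymmetric self-similar or discretely self-similar Euler profile with exponent $\gamma>0$, such that $U=o(|y|)$ uniformly in $\tau$. If $U$ is not constant in space, then $\gamma>1/2$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} excludes $\gamma=1/2$. If $\gamma<1/2$, apply Theorem \ref{thm:mp} to the backward flow of $V$. Taking $g=\Gamma^{2n}$, with $2n(1-2\gamma)>3\gamma$, we get $\Gamma=0$ from \eqref{eq:axi}. Taking then $g=\zeta^2$, we get $\zeta=0$. So $U$ is harmonic and sublinear, hence constant in space.
\end{proof}

The second is stated in the physical variables and involves no condition at infinity.

\begin{corollary}\label{cor:local}
Let $u$ be a smooth axisymmetric solution of the incompressible Euler equations on $\{|x|<1\}\times(-1,0)$. Suppose that, for some $\Lambda>1$,
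$$u(x/\Lambda,t/\Lambda^2)=\Lambda\,u(x,t)$$
on this set, and that $u$ is bounded on $\{1/\Lambda\leq|x|<1\}\times(-1,0)$. Then $u=0$.
\end{corollary}

\begin{proof}
The formula $u(x,t)=\Lambda^{-j}u(\Lambda^{-j}x,\Lambda^{-2j}t)$, with $j$ large, extends $u$ to a smooth solution on $\R^3\times(-\infty,0)$. This solution has the form \eqref{eq:ansatz}, with $\gamma=1/2$ and period $2\log\Lambda$. If $|x|^2\geq-t$, choose $j\in\mathbb Z$ with $1/\Lambda\leq\Lambda^{-j}|x|<1$; this gives $|u(x,t)|\leq C/|x|$. Thus $|U|\leq C/|y|$ for $|y|\geq1$, and Theorem \ref{thm:main} gives $U=0$.
\end{proof}

\end{document}
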